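\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\HN}{\mathcal{H}^N}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{A note on Lipschitz-H\"older homeomorphisms from $\RCD$ spaces to nearby Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
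\maketitle

\begin{abstract}
Honda-Peng proved in \cite{HP} that an $\RCD(K,N)$ space which is Gromov-Hausdorff close to a closed Riemannian $N$-manifold is homeomorphic to it, by an almost $1$-Lipschitz map with bounded Laplacian whose inverse has H\"older exponent and constant close to $1$. In this note we give a short proof of all parts of their main theorem. Injectivity, surjectivity and the H\"older estimate come from one iteration of a bound on the distortion of distances. The Lipschitz estimate comes from a three-term decomposition along the heat flow. Splitting maps, the Reifenberg theorem and invariance of domain are not used. We also obtain the sharp Lipschitz constant without assuming that the Laplacian of the map is Lipschitz.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Topological stability by regular maps}
A topological stability theorem says that, under a curvature bound, spaces which are close in the Gromov-Hausdorff sense are homeomorphic. Perelman proved such a theorem for Alexandrov spaces of a fixed dimension \cite{P}. For lower bounds on the Ricci curvature it fails near singular spaces. It does hold for $\RCD(K,N)$ spaces near a smooth closed $N$-manifold, by the intrinsic Reifenberg theorem of Cheeger-Colding \cite{CC} (see \cite{DG,KM}).

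Reifenberg's construction glues maps on infinitely many scales. Cheeger-Jiang-Naber \cite{CJN} discovered that, locally, a single harmonic map already gives a bi-H\"older homeomorphism. Wang-Zhao \cite{WZ} obtained a global version for eigenmaps of manifolds near the round sphere, and Honda-Peng \cite{HP} treated $\RCD$ spaces near any closed manifold. Their work gives in particular the following.

\begin{theorem}\label{thm:intro}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N$, let $K\in\R$ and let $\epsilon\in(0,1)$. Then every $\RCD(K,N)$ space $(X,\dist,\meas)$ sufficiently Gromov-Hausdorff close to $(M,\dist_g)$ admits a homeomorphism $F:X\to M$ with
\begin{equation}\label{eq:main}
(1-\epsilon)\min\left\{\dist(x,y),\dist(x,y)^{1+\epsilon}\right\}\le \dist_g(F(x),F(y))\le(1+\epsilon)\dist(x,y),\quad\forall x,y\in X.
\end{equation}
\end{theorem}

The proof in \cite{HP} rests on a \textit{transformation theorem}: if the Gram matrix of the gradients of a map is $L^1$-close to the identity on one ball, then the same is true on all smaller balls after a linear change of the target. This idea is due to \cite{CN,CJN}. It is developed in \cite{BNS,HH,HP} and recently in \cite{HZ}. The usual proof blows up at the first bad scale and applies a Liouville theorem. The most direct proof we know is that of Carron-Mondello-Tewodrose \cite[Section 5]{CMT}, who treat harmonic splitting maps one scale at a time. The purpose of this note is to show that one can iterate a much cruder property, which involves no gradients and gives the homeomorphism directly.

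\subsection{Results}
A continuous map $F$ from a compact $\RCD(K,N)$ space to a smooth manifold is \textit{regular} if $\varphi\circ F\in D(\Delta)$ and $\Delta(\varphi\circ F)\in L^\infty$ for every smooth function $\varphi$ on the target. A sequence of regular maps $F_i$ is \textit{equi-regular} if $\sup_i\|\Delta_i(\varphi\circ F_i)\|_{L^\infty}<\infty$ for each $\varphi$. A \textit{$\delta$-approximation} is a map which changes distances by at most $\delta$ and has $\delta$-dense image.

The following is the main theorem of \cite{HP}, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N$ and let
\begin{equation}\label{eq:conv}
(X_i,\dist_i,\meas_i)\stackrel{\mathrm{mGH}}{\to}(M,\dist_g,\meas)
\end{equation}
be a convergent sequence of compact $\RCD(K,N)$ spaces, with Laplacians $\Delta_i$ and canonical Riemannian metrics $g_i$. Let $\Phi=(\varphi_1,\ldots,\varphi_k):M\hookrightarrow\R^k$ be a smooth isometric embedding.
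\begin{enumerate}
\item Equi-regular maps $F_i:X_i\to M$ satisfy
\begin{equation}\label{eq:pull}
\int_{X_i}|g_i-F_i^*g|\di\meas_i\to0
\end{equation}
if and only if they are $\delta_i$-approximations for some $\delta_i\to0^+$. In this case there exist $\epsilon_i\to0^+$ such that, for all large $i$:
\begin{enumerate}
\item $F_i$ is a homeomorphism satisfying \eqref{eq:main} with $\epsilon=\epsilon_i$;
\item if $X_i$ is a closed Riemannian $N$-manifold and $F_i$ is smooth, then $F_i$ is a diffeomorphism.
\end{enumerate}
\item Let $\Phi_i:X_i\to\R^k$ be equi-regular maps converging uniformly to $\Phi$, and let $\pi$ be a $C^{1,1}$ retraction of a neighborhood of $\Phi(M)$ onto $\Phi(M)$. Then the maps $F_i:=\Phi^{-1}\circ\pi\circ\Phi_i$, defined for large $i$, are equi-regular and satisfy \eqref{eq:pull}. Hence (1) applies to them.
\item There exist equi-regular maps $\Phi_i=(\varphi_{i,1},\ldots,\varphi_{i,k}):X_i\to\R^k$ converging uniformly to $\Phi$ such that the functions $\Delta_i\varphi_{i,a}$ are equi-Lipschitz and converge $H^{1,2}$-strongly to $\Delta\varphi_a$. If the $X_i$ are closed Riemannian $N$-manifolds, then the $\Phi_i$ can be taken smooth.
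\end{enumerate}
\end{theorem}

This differs from \cite[Theorem 1.2]{HP} in two respects.
\begin{itemize}
\item There the Lipschitz constant in (1) is $C(N)$. The constant $1+\epsilon_i$ is obtained only in (2), assuming that $\Delta_i\Phi_i$ is equi-Lipschitz and that $\pi$ is a Riemannian submersion. We need neither assumption.
\item There the lower bound is printed as $(1-\epsilon)\dist(x,y)^{1+\epsilon}$, which is ours when $\dist(x,y)\le1$. At large distances the printed form needs a small correction. If $X=M$ has diameter $D>e$, then $(1-\epsilon)D^{1+\epsilon}>D$ for small $\epsilon>0$, so no map satisfies it. If $D\le e$, we prove the printed form too (Remark \ref{rem:printed}). For every $D$, \eqref{eq:main} shows that the H\"older exponent and constant of $F^{-1}$ can be taken arbitrarily close to $1$, as asserted in \cite{HP}.
\end{itemize}

\subsection{Strategy of proof and organization of the note}
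Suppose that a map $u$ into $\R^N$ has small Laplacian and changes distances on an almost Euclidean ball $B(x,r)$ by at most $\eta r$, where $\eta=\eta(N)$ is fixed. Then $u$ is uniformly close to a Euclidean harmonic map $h$. By Taylor's formula, $T=Dh(0)^{-1}$ has norm at most $2$ and $Tu$ has the same property on $B(x,\theta r)$, for any small $\theta$ fixed in advance. Thus we lose a factor $2$ each time the scale is multiplied by $\theta$. This gives the exponent $1+\epsilon$ once $\theta^\epsilon\le1/2$. It also shows that $u(B(x,r))$ extends at least $r^{1+\epsilon}$ in every direction. So no ball can touch the image from outside, and surjectivity follows.

Comparing with a harmonic function on successive scales is a classical method of regularity theory, see \cite{AL,C}. In the present context the closest argument is the one in \cite{CMT} mentioned above. The simplification is that we iterate the distortion of distances itself, with matrices which need not be near the identity. Consequently there are no Gram matrices to normalize, and there is no passage from splitting maps back to approximations. We also do not need to know beforehand that $X_i$ is a topological manifold.

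For the upper bound, each component $f$ of $F_i$ is uniformly close to a $1$-Lipschitz function $w$. With $P_t$ the heat flow, we write
\[
f=P_tw+P_t(f-w)+(f-P_tf).
\]
The first term is almost $1$-Lipschitz and the other two have small Lipschitz constants. This is a variant of the usual semigroup proof of gradient interpolation inequalities (compare \cite{AMS}). It replaces the argument of \cite{CN,HP} with the Bochner inequality, cut-off functions and Gaussian bounds.

Section \ref{sec:pre} lists the general facts on $\RCD$ spaces that we use; no result of \cite{HP} is among them. Section \ref{sec:iter} contains the iteration. Section \ref{sec:est} applies it to maps into $M$ and proves the upper bound. The theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}
From now on we fix the sequence \eqref{eq:conv}, realized inside a common compact metric space, and we assume $K\le0$ without loss of generality. Balls $B(x,r)$ are open, $\Lip$ denotes the global Lipschitz constant, and $\|T\|$ is the operator norm of a matrix $T$. Besides the Bishop-Gromov inequality, the chain rule and the compactness of the class of normalized $\RCD(K,N)$ spaces \cite{GMS}, we use the following.

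\begin{enumerate}
\item[(A)] (Heat flow, \cite[Section 6]{AGS}) The heat flow $P_t$ of a compact $\RCD(K,N)$ space does not increase the $L^\infty$-norm, and for $t\in(0,1]$
\begin{equation}\label{eq:heat}
\Lip(P_tf)\le e^{|K|t}\Lip f,\qquad \Lip(P_tf)\le e^{|K|}t^{-1/2}\|f\|_{L^\infty}.
\end{equation}
Since $f-P_tf=-\int_0^tP_s\Delta f\di s$ for $f\in D(\Delta)$, it follows that
\begin{equation}\label{eq:heat2}
\Lip(f-P_tf)\le2e^{|K|}t^{1/2}\|\Delta f\|_{L^\infty}.
\end{equation}
Taking $t=1$, we see that uniform bounds on $f$ and $\Delta f$ give a bound on $\Lip f$.

\item[(B)] (Stability of the Laplacian, \cite[Theorem 3.1]{J} and \cite[Theorem 4.4]{AH2}) Let pointed $\RCD(K,N)$ spaces $(Y_j,y_j)$ pmGH converge to $(Y,y)$. Let $f_j\in D(\Delta_j)$, with $f_j$ and $\Delta_jf_j$ uniformly bounded on $B(y_j,R)$. Then there are a subsequence and a function $f$ on $B(y,R)$ such that, on each smaller concentric ball, $f_j\to f$ uniformly and $H^{1,2}$-strongly, and $\Delta_jf_j\to\Delta f$ $L^2$-weakly.

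For the sequence \eqref{eq:conv} and global bounds, these convergences are global. In that case, for two such sequences, the uniformly bounded functions $\langle\nabla f_j,\nabla f'_j\rangle$ converge $L^2$-strongly to $\langle\nabla f,\nabla f'\rangle$ \cite[Theorem 5.7 and Proposition 3.3]{AH1}.

\item[(C)] (Non-collapsed spaces) The essential dimension \cite{BS} of an $\RCD(K,N)$ space is at most $N$ and is lower semicontinuous under pmGH convergence \cite[Theorem 1.5]{K}. If it equals $N$ and the space is compact, then the measure is a constant multiple of $\HN$ \cite{H}, and the tangent module has dimension $N$ \cite[Theorem 1.12]{DG}.

An $\RCD(K,N)$ space with measure $\HN$ is called \textit{non-collapsed}. Suppose that pointed non-collapsed spaces pGH converge to $Y$, and that either $Y$ has Hausdorff dimension $N$ or the unit balls at the base points have volumes bounded away from $0$. Then they pmGH converge to $(Y,\HN)$ \cite[Theorem 1.2]{DG}. Finally, if a ball $B(y,R)$ in a non-collapsed $\RCD(0,N)$ space has at least the Euclidean volume $\omega_NR^N$, then $B(y,R/2)$ is isometric to a Euclidean ball \cite[Corollary 1.7]{DG}.
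\end{enumerate}

By (C), $\meas$ is a constant multiple of $\HN$, and so is $\meas_i$ for large $i$. Moreover $|g_i|^2=N$ a.e. for such $i$. A constant factor in the measure does not affect the Laplacian. The next consequence of (C) is well known \cite{CC,KM}.

\begin{lemma}\label{lem:blowup}
If $i_j\to\infty$, $x_j\in X_{i_j}$ and $r_j\to0^+$, then $(X_{i_j},r_j^{-1}\dist_{i_j},\HN,x_j)$ pmGH converges to $(\R^N,\dist_{\R^N},\HN,0)$.
\end{lemma}
\begin{proof}
We may assume that $x_j\to x\in M$ and that the rescaled spaces pGH converge to some $(Y,y)$. Let $V(s)$ be the volume of a ball of radius $s$ in the $(K,N)$ model space. For all $R,s>0$, the Bishop-Gromov inequality and (C) give
\[
\liminf_{j\to\infty}\frac{\HN(B(x_j,Rr_j))}{\omega_N(Rr_j)^N}\ge\lim_{j\to\infty}\frac{\HN(B(x_j,s))}{V(s)}=\frac{\HN(B(x,s))}{V(s)}.
\]
The right-hand side tends to $1$ as $s\to0^+$. By (C), the rescaled spaces pmGH converge to the non-collapsed $\RCD(0,N)$ space $(Y,\HN)$, and all balls centered at $y$ are Euclidean.
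\end{proof}

\section{Iteration for rough charts}\label{sec:iter}
Given $\epsilon\in(0,1)$, we fix in this section:
\begin{itemize}
\item a constant $C_0=C_0(N)\ge1$, provided by the interior estimates for harmonic functions, such that every harmonic map $h:B(0,1)\subset\R^N\to\R^N$ with $h(0)=0$ and $|h|\le2$ satisfies
\begin{equation}\label{eq:taylor}
|h(z)-Dh(0)z|\le C_0|z|^2\quad\text{for }|z|\le1/2;
\end{equation}
\item $\eta:=1/(16C_0)$, and a number $\theta\in(0,\eta^2]$ with $\theta^\epsilon\le1/2$.
\end{itemize}

\begin{definition}[Rough chart]
A continuous map $u:X_i\to\R^N$ with components in $D(\Delta_i)$ is a \textit{rough chart at $(x,r)$} if $u(x)=0$, $\|\Delta_iu\|_{L^\infty}\le r^{-1/2}$ and
\begin{equation}\label{eq:rough}
\big||u(y)-u(z)|-\dist_i(y,z)\big|\le\eta r,\quad\forall y,z\in B(x,r).
\end{equation}
\end{definition}

\begin{lemma}[One step]\label{lem:step}
There exist $i_0\in\mathbb N$ and $r_0>0$ with the following property. If $i\ge i_0$, $r\le r_0$ and $u:X_i\to\R^N$ is a rough chart at $(x,r)$, then there is an invertible matrix $T$ with $\|T\|\le2$ such that $Tu$ is a rough chart at $(x,\theta r)$ and
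\begin{equation}\label{eq:wide}
\sup_{B(x,\theta r)}\xi\cdot Tu\ge\frac{\theta r}{2}|\xi|,\quad\forall\xi\in\R^N.
\end{equation}
\end{lemma}
\begin{proof}
The bound on $\Delta_iTu$ holds whenever $\|T\|\le2$, because $2r^{-1/2}\le(\theta r)^{-1/2}$.

Suppose that the lemma fails for rough charts $u_j:X_{i_j}\to\R^N$ at $(x_j,r_j)$, where $i_j\to\infty$ and $r_j\to0^+$. Divide the distance by $r_j$ and put $v_j:=u_j/r_j$. On the rescaled unit ball, $|v_j|\le2$ and the rescaled Laplacian of $v_j$ is bounded by $r_j^{1/2}$. By Lemma \ref{lem:blowup} and (B), a subsequence of $v_j$ converges locally uniformly to a harmonic map $h:B(0,1)\to\R^N$ with
\[
h(0)=0,\qquad |h|\le2,\qquad |h(z)|\ge|z|-\eta.
\]
For $|z|=4\eta$, \eqref{eq:taylor} gives
\[
|Dh(0)z|\ge|z|-\eta-C_0|z|^2=|z|/2.
\]
Hence $T:=Dh(0)^{-1}$ exists and $\|T\|\le2$. Using \eqref{eq:taylor} again, we have
\[
|Th(z)-z|\le2C_0\theta^2\le\eta\theta/8\quad\text{for }|z|\le\theta.
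\]
Thus $Th$ changes distances in $\{|z|\le\theta\}$ by at most $\eta\theta/4$, and $\xi\cdot Th(3\theta\xi/4)\ge5\theta/8$ for every unit vector $\xi$.

Now $Tv_j\to Th$ uniformly on $B(0,1/2)$. So for large $j$, on the rescaled ball of radius $\theta$, the map $Tv_j$ changes distances by at most $\eta\theta$, and $\sup\xi\cdot Tv_j\ge\theta/2$ for every unit vector $\xi$. Scaling back, we see that $u_j$ satisfies the conclusion, a contradiction.
\end{proof}

\begin{proposition}[All scales]\label{prop:iter}
Let $i\ge i_0$ and $0<\rho\le\min\{r_0,\theta\}$. If $u:X_i\to\R^N$ is a rough chart at $(x,s)$ for every $s\in[\theta\rho,\rho]$, then
\begin{align}
|u(y)|&\ge\dist_i(x,y)^{1+\epsilon}&&\text{whenever }\dist_i(x,y)\le\theta\rho/2,\label{eq:lower}\\
\sup_{B(x,r)}\xi\cdot u&\ge r^{1+\epsilon}&&\text{whenever }0<r\le\theta\rho\text{ and }|\xi|=1.\label{eq:width}
\end{align}
\end{proposition}
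\begin{proof}
Write $r\in(0,\theta\rho]$ as $r=\theta^ms$ with $m\ge1$ and $s\in[\theta\rho,\rho]$. Apply Lemma \ref{lem:step} $m$ times, starting at scale $s$, and let $A$ be the product of the resulting matrices. Then $Au$ is a rough chart at $(x,r)$, we have $\sup_{B(x,r)}\zeta\cdot Au\ge r|\zeta|/2$ for all $\zeta\in\R^N$, and
\[
\|A\|\le2^m\le\theta^{-m\epsilon}=(s/r)^\epsilon\le r^{-\epsilon}/2.
\]
For \eqref{eq:lower}, let $d:=\dist_i(x,y)>0$ and take $r=2d$. Then $|Au(y)|\ge d-2\eta d\ge d/2$, so $|u(y)|\ge r^\epsilon d\ge d^{1+\epsilon}$. For \eqref{eq:width}, write $\xi=A^t\zeta$. Then $\xi\cdot u=\zeta\cdot Au$ and $|\zeta|\ge1/\|A\|\ge2r^\epsilon$.
\end{proof}

\section{Lipschitz-H\"older homeomorphism via regular approximation}\label{sec:est}
We identify $M$ with $\Phi(M)\subset\R^k$, and we fix in this section:
\begin{itemize}
\item equi-regular maps $F_i=(f_{i,1},\ldots,f_{i,k}):X_i\to M$;
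\item a constant $L$ with $\|\Delta_iF_i\|_{L^\infty}\le L$ for all $i$, the Laplacian being taken componentwise.
\end{itemize}

\subsection{Pull-back and approximation}
By definition $F_i^*g=\sum_a\di f_{i,a}\otimes\di f_{i,a}$. In the next proof, the identification of the limit map follows \cite{HP}.

\begin{lemma}\label{lem:pull}
Condition \eqref{eq:pull} holds if and only if the $F_i$ are $\delta_i$-approximations for some $\delta_i\to0^+$.
\end{lemma}
\begin{proof}
By (A) and (B), the $F_i$ are equi-Lipschitz, and every subsequence has a further subsequence converging uniformly to a map $F:M\to M$ with $\Delta F\in L^\infty$. The functions
\[
|g_i-F_i^*g|^2=N-2\sum_a|\nabla f_{i,a}|^2+\sum_{a,b}\langle\nabla f_{i,a},\nabla f_{i,b}\rangle^2
\]
are uniformly bounded, and by (B) their integrals converge along this subsequence to $\int_M|g-F^*g|^2\di\meas$. So \eqref{eq:pull} means that every such limit satisfies $F^*g=g$ a.e. The second condition means that every such limit is an isometry of $M$.

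An isometry satisfies $F^*g=g$. Conversely, assume $F^*g=g$ a.e. Since $\Delta F\in L^\infty$, the map $F$ is $C^1$, so it is a $1$-Lipschitz local diffeomorphism. Its image is open and closed, hence equal to $M$. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry \cite[Theorem 1.6.15]{BBI}.
\end{proof}

In the rest of the section we assume that $F_i$ is a $\delta_i$-approximation, with $\delta_i\to0^+$ and $\delta_i\le1$.

\subsection{Lipschitz upper bound}
\begin{proposition}\label{prop:lip}
The map $F_i:(X_i,\dist_i)\to(M,\dist_g)$ satisfies
\begin{equation}\label{eq:lip}
\Lip F_i\le e^{|K|\delta_i}+e^{|K|}(1+2L)\sqrt{\delta_i}.
\end{equation}
\end{proposition}
\begin{proof}
Put $\delta:=\delta_i$ and $f:=\xi\cdot F_i$, where $\xi\in\R^k$ is a unit vector. Since $|f(x)-f(y)|\le\dist_i(x,y)+\delta$, the $1$-Lipschitz function
\[
w(x):=\min_{y\in X_i}\{f(y)+\dist_i(x,y)\}
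\]
satisfies $0\le f-w\le\delta$. By \eqref{eq:heat} and \eqref{eq:heat2},
\begin{align*}
\Lip f&\le\Lip(P_\delta w)+\Lip(P_\delta(f-w))+\Lip(f-P_\delta f)\\
&\le e^{|K|\delta}+e^{|K|}\sqrt\delta+2e^{|K|}L\sqrt\delta.
\end{align*}
As $\xi$ is arbitrary, \eqref{eq:lip} holds for the Euclidean distance on the target. It then holds for $\dist_g$, because $X_i$ is geodesic and the $g$-length of a curve in $M$ equals its Euclidean length.
\end{proof}

\subsection{H\"older lower bound and surjectivity}
\begin{proposition}\label{prop:homeo}
For every $\epsilon\in(0,1)$ there exists $r_1>0$ such that, for all large $i$, $F_i$ is surjective and
\begin{equation}\label{eq:cases}
\dist_g(F_i(x),F_i(y))\ge
\begin{cases}
\dist_i(x,y)^{1+\epsilon}&\text{if }\dist_i(x,y)\le r_1,\\
(1-\delta_i/r_1)\,\dist_i(x,y)&\text{if }\dist_i(x,y)\ge r_1.
\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
For $p\in M$ let $\Pi_p:\R^k\to T_pM\cong\R^N$ be the orthogonal projection. The second fundamental form of $M$ is bounded, so there is $C_1>0$ such that
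\begin{equation}\label{eq:proj}
\big||\Pi_p(q-q')|-\dist_g(q,q')\big|\le C_1s^2,\quad\forall p\in M,\ \forall s>0,\ \forall q,q'\in B(p,2s)\subset M.
\end{equation}
With the constants of Section \ref{sec:iter}, fix $\rho\le\min\{r_0,\theta\}$ so small that $C_1\rho\le\eta/2$ and $L\le\rho^{-1/2}$, and put $r_1:=\theta\rho/2$. Let $i\ge i_0$ be so large that $\delta_i$ is less than both $\eta\theta\rho/2$ and the injectivity radius of $M$.

For $x\in X_i$ define
\[
u_x(y):=\Pi_{F_i(x)}\big(F_i(y)-F_i(x)\big).
\]
Let $s\in[\theta\rho,\rho]$. Then $\|\Delta_iu_x\|_{L^\infty}\le L\le s^{-1/2}$. Moreover $F_i(B(x,s))\subset B(F_i(x),2s)$, so by \eqref{eq:proj} the map $u_x$ changes distances in $B(x,s)$ by at most $\delta_i+C_1s^2\le\eta s$. Thus $u_x$ is a rough chart at $(x,s)$, and Proposition \ref{prop:iter} applies to it.

Since $\dist_g(F_i(x),F_i(y))\ge|u_x(y)|$, the first case of \eqref{eq:cases} follows from \eqref{eq:lower}. The second case holds because $F_i$ is a $\delta_i$-approximation.

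Finally suppose that $p\in M\setminus F_i(X_i)$, and choose $x\in X_i$ minimizing $\dist_g(p,F_i(x))$. The minimum lies in $(0,\delta_i]$, so $\dist_g(p,\cdot)$ is smooth near $F_i(x)$. Let $-\xi\in T_{F_i(x)}M$ be its gradient there, a unit vector. Since $F_i$ is Lipschitz, Taylor's formula gives, as $y\to x$,
\[
0\le\dist_g(p,F_i(y))-\dist_g(p,F_i(x))=-\xi\cdot u_x(y)+O\big(\dist_i(x,y)^2\big).
\]
Hence $\sup_{B(x,r)}\xi\cdot u_x=O(r^2)$ as $r\to0^+$. This contradicts \eqref{eq:width}, because $\epsilon<1$.
\end{proof}

\begin{remark}\label{rem:printed}
Suppose that $\operatorname{diam}M\le e$. Since $(1-\epsilon)e^\epsilon<1$, we have $(1-\epsilon)(\operatorname{diam}X_i)^\epsilon\le1-\delta_i/r_1$ for large $i$. Then \eqref{eq:cases} gives $\dist_g(F_i(x),F_i(y))\ge(1-\epsilon)\dist_i(x,y)^{1+\epsilon}$ for all $x,y\in X_i$.
\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:intro}}\label{sec:proof}
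\begin{proof}[Proof of (1) of Theorem \ref{thm:main}]
The equivalence is Lemma \ref{lem:pull}. Fix $\epsilon\in(0,1)$. By Propositions \ref{prop:lip} and \ref{prop:homeo}, for large $i$ the map $F_i$ is surjective and satisfies \eqref{eq:main}, so it is a homeomorphism. Letting $\epsilon=\epsilon_i$ tend to $0$ slowly enough proves (a).

For (b) we argue as in \cite{WZ,HP}. If the differential of $F_i$ vanished on a unit vector $v\in T_xX_i$, then $\dist_g(F_i(x),F_i(\exp_xtv))=O(t^2)$, contrary to \eqref{eq:main}. Thus $F_i$ is a bijective local diffeomorphism.
\end{proof}

\begin{proof}[Proof of (2) of Theorem \ref{thm:main}]
The components $\varphi_{i,a}$ of $\Phi_i$ and their Laplacians are uniformly bounded, so by (A) the $\varphi_{i,a}$ are equi-Lipschitz. For a smooth function $\psi$ defined near the image of $\Phi_i$, the chain rule reads
\begin{equation}\label{eq:chain}
\Delta_i(\psi\circ\Phi_i)=\sum_a(\partial_a\psi\circ\Phi_i)\Delta_i\varphi_{i,a}+\sum_{a,b}(\partial_a\partial_b\psi\circ\Phi_i)\langle\nabla\varphi_{i,a},\nabla\varphi_{i,b}\rangle.
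\end{equation}
For large $i$ this gives $\|\Delta_i(\psi\circ\Phi_i)\|_{L^\infty}\le C\|\psi\|_{C^{1,1}}$, where $C$ is independent of $i$ and the norm is taken on a fixed small neighborhood of $M$. By mollification and the closedness of $\Delta_i$, the bound extends to $\psi\in C^{1,1}$. Taking $\psi=\varphi\circ\pi$ with $\varphi\in C^\infty(M)$ shows that the $F_i$ are equi-regular. They converge uniformly to the identity of $M$, so Lemma \ref{lem:pull} gives \eqref{eq:pull}.
\end{proof}

\begin{proof}[Proof of (3) of Theorem \ref{thm:main}]
As in \cite{HP}, we solve a linear equation on $X_i$. Fix a component $\varphi_a$ of $\Phi$ and put $\psi:=(1-\Delta)^2\varphi_a$. Extending $\psi$ continuously to the ambient space, we obtain continuous functions $\psi_i$ on $X_i$ converging uniformly to $\psi$. When the $X_i$ are smooth, we take the $\psi_i$ smooth by uniform approximation. Define
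\[
w_i:=(1-\Delta_i)^{-1}\psi_i,\qquad\varphi_{i,a}:=(1-\Delta_i)^{-1}w_i.
\]
The resolvent $(1-\Delta_i)^{-1}=\int_0^\infty e^{-t}P_t\di t$ does not increase the $L^\infty$-norm. Hence $w_i$, $\varphi_{i,a}$ and their Laplacians $w_i-\psi_i$, $\varphi_{i,a}-w_i$ are uniformly bounded. By (A) and (B), $w_i$ and $\varphi_{i,a}$ are equi-Lipschitz and subconverge, uniformly and $H^{1,2}$-strongly, to solutions of the same equations on $M$. Since $1-\Delta$ is injective, the limits are $(1-\Delta)\varphi_a$ and $\varphi_a$, and the whole sequences converge.

Therefore $\Delta_i\varphi_{i,a}=\varphi_{i,a}-w_i$ is equi-Lipschitz and converges $H^{1,2}$-strongly to $\Delta\varphi_a$. The maps $\Phi_i$ are equi-regular by \eqref{eq:chain}. If $X_i$ is a closed Riemannian $N$-manifold, then $\Delta_i$ is its Laplace-Beltrami operator by (C), and $\Phi_i$ is smooth by elliptic regularity.
\end{proof}

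\begin{proof}[Proof of Theorem \ref{thm:intro}]
Otherwise there is a sequence of counterexamples converging to $M$ in the Gromov-Hausdorff sense. They are bounded, hence compact. After normalizing the measures and passing to a subsequence, we have \eqref{eq:conv} for some $\meas$. The Nash embedding theorem provides $\Phi$. Take $\Phi_i$ from (3) of Theorem \ref{thm:main} and let $\pi$ be the nearest point projection onto $\Phi(M)$. By (2) and (1), the map $\Phi^{-1}\circ\pi\circ\Phi_i$ is a homeomorphism satisfying \eqref{eq:main} for large $i$, a contradiction.
\end{proof}

\end{document}
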